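# A short proof of the tight ratio of greedy splitting for minimum k-way cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao, Cai and Yao determined the approximation ratio of the algorithm that builds a $k$-way cut by deleting minimum $h_1$-way, …, $h_q$-way splits, where $h_1\le\dots\le h_q$. They asked for a simpler proof. We prove the upper bound from first principles in about a page, without case analysis, and verify tightness. The key observation is that if one round makes later rounds more expensive, it has already saved enough to pay for the increase. An appendix, not needed for this proof, determines the ratio for every order of the $h_i$, which they also left open.

## 1. Introduction

Graphs are undirected and have positive edge weights $w$. An *$h$-way split* is an edge set whose deletion increases the number of components by $h-1$. A *$k$-way cut* is a $k$-way split of a connected graph.

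Fix integers $h_1,\dots,h_q\ge2$. Throughout, we write
$$t_i=h_i-1 .$$
In round $i=1,\dots,q$, *greedy splitting* deletes a minimum-weight $h_i$-way split $C_i$ of the current graph. If the input is connected and $\sum_i t_i=k-1$, the deleted edges form a $k$-way cut. The *approximation ratio* is the supremum, over inputs and tie-breaking choices, of the weight of this cut divided by the weight of a minimum $k$-way cut.

**Theorem 1** (Xiao, Cai and Yao [7]). *If $h_1\le\dots\le h_q$ and $\sum_i(h_i-1)=k-1$, then the approximation ratio of greedy splitting is exactly*
$$2-\frac{\sum_{i=1}^q\binom{h_i}{2}}{\binom k2}.$$

### Previous work

Saran and Vazirani [6] proved the ratio $2-2/k$ when all $h_i=2$. Zhao, Nagamochi and Ibaraki [9] extended that analysis to submodular partition problems. Kapoor [2] claimed a bound for larger splits, but his proof is incomplete (see [7]). Zhao, Nagamochi and Ibaraki [8] settled the case of 3-way splits.

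The only proof of Theorem 1 that I know of is the original one. It is an induction on $q$ with two cases, one of which requires checking both endpoints of a linear function. It rests on six facts about the function $f(k,h)=(2-\frac hk)\frac{h-1}{k-1}$ and on an analytic lemma whose proof fills a separate section. These are Facts 3.2, 3.3 and 4.1–4.4 and Lemma 3.4 in the arXiv version of [7].

Among later papers, Bateni, Farhadi and Hajiaghayi [1] use a similar case-and-endpoint induction for a related algorithm. Rodado Amaris [5] gives a short proof for the case $k=3$.

### What is new

The contribution is the proof of the upper bound in Section 2. It keeps three ingredients of [7]:

- induction on the number of rounds;
- the bound for a single split, reproved here as Lemma 2;
- the use of that bound both before and after deleting the edges shared by $C_1$ and the optimal cut.

The new step is to track one number $\sigma\ge1$, the factor by which the first round raises the density of the optimal cut. The first round then stays under its budget by at least $(\sigma-1)\binom{k-t_1}{2}$. All later rounds together exceed their budgets by at most the same amount. This cancellation replaces the case distinction, the endpoint argument, the six facts and the analytic lemma.

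The proof also shows where the ordering matters. It is used in one line, and the weaker condition $h_i\le h_j+1$ for $i<j$ suffices.

Section 3 verifies tightness, using the example of [7] made connected and given finite weights. No result from the cited papers is assumed.

## 2. The upper bound

The *gain* of an edge set in a graph $G$ is the increase in the number of components when the set is deleted. If its edges are deleted one at a time, the gain counts those that are bridges when their turn comes. Two properties follow.

- **(G1)** A set of gain at least $t$ has a subset of gain exactly $t$.
- **(G2)** Deleting edges outside a set does not decrease the gain of that set, because a bridge is a bridge in every subgraph containing it.

Let $\lambda_t(G)$ be the least weight of a set of gain at least $t$. By (G1), this is the weight of a minimum $(t+1)$-way split. We will use the identity
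$$\binom k2-\binom{k-t}2=(k-1)+(k-2)+\dots+(k-t)=t\Bigl(k-\frac{t+1}2\Bigr).\tag{1}$$

The following lemma is the familiar fact that removing a vertex of minimum degree does not lower edge density.

**Lemma 2.** *Let $0\le t<k$. If $S$ has gain at least $k-1$ in $G$ and $w(S)\ge\rho\binom k2$, then*
$$\lambda_t(G)\le w(S)-\rho\binom{k-t}2 .$$

*Proof.* We use induction on $t$. The case $t=0$ is trivial, so let $t\ge1$.

The components of $G$ that are broken up by deleting $S$ fall into at least $k$ pieces in total. The edges leaving a piece form a subset of $S$ of positive gain, and each edge leaves at most two pieces. So one of these subsets weighs at most $2w(S)/k$. By (G1), it contains a set $B$ of gain exactly 1.

In $G-B$, the set $S\setminus B$ has gain at least $k-2$ and weight at least $(1-\frac2k)\rho\binom k2=\rho\binom{k-1}2$. By induction,
$$\lambda_t(G)\le w(B)+\lambda_{t-1}(G-B)\le w(B)+w(S\setminus B)-\rho\binom{k-t}2.\qquad\blacksquare$$

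**Proposition 3.** *Suppose $h_i\le h_j+1$ whenever $i<j$. Run greedy splitting on a graph $G$, connected or not. If $k-1\ge\sum_i t_i$ and $S$ has gain at least $k-1$ in $G$, then*
$$\sum_{i=1}^q w(C_i)\le\frac{w(S)}{\binom k2}\sum_{i=1}^q t_i\Bigl(k-\frac{h_i}2\Bigr).$$

*Proof.* Scale the weights so that $w(S)=\binom k2$, and think of $t_i(k-h_i/2)$ as the budget of round $i$. We use induction on $q$. The case $q=1$ is Lemma 2 with $\rho=1$, together with (1).

Let $q\ge2$. Put $A=S\cap C_1$, and let $a\le t_1$ be the gain of $A$ in $G$. Then $S\setminus A$ has gain at least $k-a-1$ in $G-A$, and hence also in $G-C_1$ by (G2). Moreover, $k-a-1\ge\sum_{i\ge2}t_i\ge1$. Define
$$\rho=\frac{w(S\setminus A)}{\binom{k-a}2},\qquad \sigma=\max\{1,\rho\}.$$

*The first round.* Apply Lemma 2 to $S$ in $G$, and then to $S\setminus A$ in $G-A$:
$$w(C_1)\le\binom k2-\binom{k-t_1}2,$$
$$w(C_1)\le w(A)+\lambda_{t_1-a}(G-A)\le\binom k2-\rho\binom{k-t_1}2 .$$
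By (1), the better of these two bounds reads
$$w(C_1)\le t_1\Bigl(k-\frac{h_1}2\Bigr)-(\sigma-1)\binom{k-t_1}2.\tag{2}$$

*The later rounds.* Since $w(S\setminus A)\le w(S)$, we have $\sigma\binom{k-a}2\le\binom k2$. Therefore
$$(\sigma-1)\binom k2\le\sigma\left[\binom k2-\binom{k-a}2\right]\le\sigma a(k-1),$$
which says that $\sigma a\ge(\sigma-1)k/2$. Apply the induction hypothesis to $S\setminus A$ in $G-C_1$, and substitute this inequality:
$$\sum_{i\ge2}w(C_i)\le\sum_{i\ge2}t_i\,\sigma\Bigl(k-a-\frac{h_i}2\Bigr)\le\sum_{i\ge2}t_i\Bigl(k-\frac{h_i}2\Bigr)+(\sigma-1)\sum_{i\ge2}t_i\,\frac{k-h_i}2 .$$
The ordering gives $k-h_i\le k-t_1$, and we have $\sum_{i\ge2}t_i\le k-t_1-1$. Hence
$$\sum_{i\ge2}w(C_i)\le\sum_{i\ge2}t_i\Bigl(k-\frac{h_i}2\Bigr)+(\sigma-1)\binom{k-t_1}2.\tag{3}$$

Adding (2) and (3) completes the proof. ∎

Now let $\sum_i t_i=k-1$ and take $S$ to be a minimum $k$-way cut. Since
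$$\sum_i t_i\Bigl(k-\frac{h_i}2\Bigr)=2\binom k2-\sum_i\binom{h_i}2,\tag{4}$$
Proposition 3 gives the upper bound in Theorem 1.

## 3. Tightness

This construction works for any order of the $h_i$.

Let $H_0$ be $K_k$ with unit weights. For $1\le i\le q$, obtain $H_i$ from a copy of $H_0$ by merging $k-t_i$ vertices into one, discarding loops and adding the weights of parallel edges. Then $H_i$ has $h_i$ vertices and, by (1), total weight $t_i(k-h_i/2)$. Form $G$ by gluing $H_0,\dots,H_q$ together at one common vertex. Every cycle lies in a single $H_j$, so gains add over the $H_j$.

A simple graph with $k$ vertices and $u+1$ components has at most $\binom{k-u}2$ edges. So, by (1), a set of gain $u$ in $H_0$ weighs at least $u(k-\frac{u+1}2)$. The same holds in every $H_j$, because undoing the merge preserves both weight and gain.

For $u\le t_i$, this lower bound is at least $u(k-h_i/2)$. Thus every set of gain $t_i$ in a union of some of the $H_j$ weighs at least $t_i(k-h_i/2)$. The algorithm may therefore choose $C_i=E(H_i)$ in every round.

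Its total cost is then (4), whereas $E(H_0)$ is a $k$-way cut of weight $\binom k2$. This completes the proof of Theorem 1. ∎

**Equal splits.** Let $2\le h\le k$ and $r=(k-1)\bmod(h-1)$. Take the sequence $(r+1,h,\dots,h)$, omitting the first term if $r=0$. Then $\sum_i h_it_i=(k-1)h-r(h-1-r)$, so the ratio is
$$2-\frac hk+\frac{r(h-1-r)}{k(k-1)}.$$
This is Corollary 2.2 of [7].

## Appendix. The ratio for an arbitrary order

This appendix answers the second question of [7]. Nothing above depends on it.

Let $h_1,\dots,h_q\ge2$ be in any order, with $\sum_i t_i=k-1$. Write $z^+=\max\{z,0\}$ and $r_i=t_{i+1}+\dots+t_q$. Of the last $m$ new components created by the algorithm, round $i$ creates
$$u_i(m)=\min\{t_i,(m-r_i)^+\}.$$

**Theorem 4.** *The approximation ratio of greedy splitting is $\max_{1\le m\le k-1}R_m$, where*
$$R_m=2-\frac{\sum_i\binom{u_i(m)+1}2}{\binom{m+1}2}.$$

For example, $(h_1,h_2)=(4,2)$ has ratio $4/3$, while the formula of Theorem 1 gives $13/10$. So the condition $h_i\le h_j+1$ in Proposition 3 cannot be weakened to $h_i\le h_j+2$.

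The proof uses an envelope of weight against gain. This idea comes from the principal-partition and Lagrangian approach to $k$-cut [3, 4].

*Proof of the lower bound.* Fix $m$. Take the graph of Section 3 with $m+1$ in place of $k$ and the nonzero $u_i(m)$ in place of the $t_i$. Attach $k-1-m$ new pendant edges of weight $\eta\le1$.

In any split, replacing an old edge by an unused new edge neither raises the weight nor lowers the gain. So the algorithm may use up the new edges first and then proceed as in Section 3. It pays at least $R_m\binom{m+1}2$, while the optimum is at most $\binom{m+1}2+k\eta$. Let $\eta\to0$.

*Proof of the upper bound.* For integers $0\le u\le m$, put
$$\beta(u,m)=u\Bigl(2-\frac{u+1}{m+1}\Bigr)=u+\frac{u(m-u)}{m+1}.$$
This function is nondecreasing in each argument, and $\sum_i\beta(u_i(m),m)=mR_m$ for $m\ge1$. By Lemma 2 and (1), a graph containing a set of gain at least $m\ge1$ and weight $\gamma m$ has $\lambda_u\le\gamma\beta(u,m)$.

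*Ordering the optimal cut.* Let $S$ be a minimum $k$-way cut of $G$. List its edges by the round in which the algorithm deletes them, with undeleted edges last. Delete them from $G$ in this order, and mark the $k-1$ edges that are bridges when their turn comes. The last edge is marked, since $S$ is minimum. Let $\mu(F)$ be the number of marked edges in $F$.

Let $G_i$ be the graph before round $i$. Then $S_i=S\cap E(G_i)$ is a suffix of the list. The prefix $S\setminus S_i$ has gain at most $t_1+\dots+t_{i-1}$ in $G$, so
$$n_i:=\mu(S_i)\ge t_i+r_i .$$
If $S_i$ is deleted from $G_i$ in list order, each of its marked edges is still a bridge at its turn.

*The envelopes.* Let $\phi_i$ be the least concave function on $[0,n_i]$ satisfying $\phi_i(\mu(F))\ge w(F)$ for all suffixes $F$ of $S_i$, including the empty one. It is piecewise linear with integer breakpoints, and it increases from $0$ to $w(S_i)$. For $\gamma>0$, let $m_i(\gamma)$ be the length of the initial interval on which its slope is at least $\gamma$. Then
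$$\phi_i(x)=\int_0^\infty\min\{x,m_i(\gamma)\}\,d\gamma.\tag{5}$$
Also, $m_i(\gamma)=\mu(F)$ for the longest suffix $F$ of $S_i$ that maximizes $w(F)-\gamma\mu(F)$. Passing from $S_i$ to $S_1=S$ only adds longer candidates, so $m_i(\gamma)\le m_1(\gamma)$.

*The cost of round $i$.* Put $x=n_i-t_i\ge r_i$. Let $[x-v,x+u]$ be the maximal linear piece of $\phi_i$ containing $[x,x+1]$, and let $\gamma_0$ be its slope. Its endpoints come from suffixes $F\subset F'$.

Deleting $S_i\setminus F'$ from $G_i$ costs $\phi_i(n_i)-\phi_i(x+u)$ and gains at least $t_i-u$. After this deletion, $F'\setminus F$ has gain at least $u+v$ and weight $\gamma_0(u+v)$. A further gain of $u$ therefore costs at most $\gamma_0\beta(u,u+v)$. Hence
$$w(C_i)\le\phi_i(n_i)-\phi_i(x)+\gamma_0\,\frac{uv}{u+v+1}.$$

Put $y=y(\gamma)=(m_i(\gamma)-x)^+$. By (5), $\phi_i(n_i)-\phi_i(x)=\int_0^\infty y\,d\gamma$. We have $x\ge v$, and $y\ge u$ for $\gamma\le\gamma_0$. Since $uv/(u+v+1)$ is nondecreasing in both variables,
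$$w(C_i)\le\int_0^\infty\Bigl(y+\frac{yx}{y+x+1}\Bigr)d\gamma=\int_0^\infty\beta(y,m_i)\,d\gamma\le\int_0^\infty\beta\bigl(u_i(m_1),m_1\bigr)\,d\gamma .$$
The last step uses $m_i\le m_1$, $y\le t_i$ and $y\le(m_1-r_i)^+$.

Summing over $i$ and using (5) gives
$$\sum_i w(C_i)\le\Bigl(\max_m R_m\Bigr)\int_0^\infty m_1(\gamma)\,d\gamma=\Bigl(\max_m R_m\Bigr)\,w(S).\qquad\blacksquare$$
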